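\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\bea{\begin{eqnarray*}}
\def\eea{\end{eqnarray*}}
\def\ot{\otimes}
\def\ra{\rightarrow}
\def\eps{\varepsilon}
\def\id{{\rm id}}

\begin{document}
\title{Local Hopf algebras are symmetric, except in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a finite dimensional local Hopf algebra in
characteristic 2 which is not a symmetric algebra, answering a
question of Marczinzik. It is also connected, and it has a module
which is not isomorphic to its double dual. No other characteristic
allows such an example: the finite tensor categories with a single
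simple object are all pivotal if and only if the characteristic is
not 2. We also give a criterion for symmetry for a class of graded
Hopf algebras.\\
2020 MSC: 16T05, 16L60, 16W50, 18M05\\
Key words: symmetric algebra, local Hopf algebra, antipode,
Yetter-Drinfeld module, pivotal category, unipotent tensor category.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

A finite dimensional algebra $A$ over a field $k$ is symmetric if it
has a linear form which vanishes on all commutators, but on no
non-zero left ideal. The two classical sources of such algebras are
semisimple algebras \cite{en} and group algebras. D\u{a}sc\u{a}lescu,
N\u{a}st\u{a}sescu and N\u{a}st\u{a}sescu put them under one roof in
\cite{dnn}, by proving that every finite dimensional graded semisimple
algebra is graded symmetric. Their theorem takes place in the category
of comodules over a group algebra. When the group algebra is replaced
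by a Hopf algebra $H$, two questions come first. Is $H$ itself
symmetric? And are its representation categories pivotal (sovereign),
as is required for symmetric algebras in them to be defined
\cite{fuchs}, \cite{dnn2}?

Both questions are about the square of the antipode $S$. A finite
dimensional Hopf algebra is always Frobenius \cite{ls}, and it is
symmetric if and only if it is unimodular and $S^2$ is inner
\cite{os}, see also \cite{humphreys} and \cite[Theorem A]{dnn3}. Its
category of modules is pivotal if and only if $S^2$ is the conjugation
by a grouplike element. Suzuki \cite{suzuki} found unimodular Hopf
algebras which are not symmetric, and Halbig and Kr\"ahmer \cite{hk}
found Hopf algebras whose Drinfeld double is not pivotal. These
examples depend on non-trivial one-dimensional representations. At the
semisimple end, Lin and Zheng \cite{lz} have recently constructed a
fusion category with no pivotal structure.

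We are concerned with the opposite end, where the trivial module is
the only simple one. Thus $H$ is local, as are the group algebras of
$p$-groups in characteristic $p$ and the restricted enveloping
algebras of $p$-nilpotent Lie algebras. Such an $H$ is unimodular and
has no characters to work with. Marczinzik asked in
\cite[Section 4, question (vi)]{marczinzik}, and earlier in \cite{mo},
whether there is a local Hopf algebra which is not symmetric. We
answer this question, and the corresponding one on pivotal structures,
over every field.\\

{\bf Theorem A.} {\it For a field $k$ the following assertions are
equivalent.\\
(1) ${\rm char}\, k\neq 2$.\\
(2) Every finite dimensional local Hopf algebra over $k$ is
symmetric.\\
(3) Every finite dimensional unimodular connected Hopf algebra over
$k$ is symmetric.\\
(4) Every finite dimensional module over a finite dimensional local
Hopf algebra over $k$ is isomorphic to its double dual.\\
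(5) Every finite tensor category over $\overline{k}$ whose only simple
object is the unit is pivotal.}\\

The implications starting from (1) are short consequences of Radford's
formula for $S^4$, and they may well be known to specialists. The
substance of the theorem is the converse. In Section
\ref{sectionconstruction} we construct one Hopf algebra, of dimension
$2^{10}$ and defined over $\mathbb{F}_2$, for which (2)--(5) all fail.
The obstruction is explained by the following result, proved in
Section \ref{sectiongraded} in any characteristic.\\

{\bf Theorem B.} {\it Let $H=\oplus_{n\geq 0}H_n$ be a finite
dimensional graded Hopf algebra generated by $H_0$ and $H_1$. Assume
that $H_0$ is connected and involutory. Then the following assertions
are equivalent.\\
(1) $S^2=\id$.\\
(2) $S^2$ is inner.\\
(3) Every finite dimensional $H$-module is isomorphic to its double
dual.\\
In particular, $H$ is symmetric if and only if it is unimodular and
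involutory.}\\

Theorem A is proved in Section \ref{sectionproof}. In Section
\ref{sectiondouble} we show that the Drinfeld double of our example is
not pivotal either, and we return to graded symmetric algebras.

The idea of looking for an outer $S^2$ in a biproduct is present in
\cite{suzuki} and \cite{hk}. Finite dimensional biproducts with
non-diagonal braidings in characteristic 2 were constructed in
\cite{clw} and \cite{abdf}, starting from Yetter-Drinfeld modules over
groups. Our braiding has a different form, since it comes from a Hopf
algebra with neither non-trivial grouplike elements nor non-trivial
characters. On a two-dimensional subspace it restricts to the
symmetric braiding considered by Venkatesh \cite{venkatesh}. We do not
know the least dimension of a non-symmetric local Hopf algebra. We
also make no progress on the semisimple counterpart of the problem,
which is Kaplansky's fifth conjecture in positive characteristic.

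We use \cite{as} for Yetter-Drinfeld modules and biproducts, and
\cite{egno} for tensor categories. The comultiplication is written
$\Delta(h)=\sum h_1\ot h_2$, and $[a,b]=ab-ba$. A finite dimensional
Hopf algebra $H$ is local if ${\rm Ker}\,\eps$ is nilpotent. It is
connected if its coradical is $k1$, or equivalently, if $H^*$ is
local. It is involutory if $S^2=\id$. The double dual $M^{**}$ of a
finite dimensional $H$-module $M$ is the space $M$ with the action
twisted by $S^2$. Radford's formula \cite{radford} implies that if $H$
is unimodular, then there is a grouplike element $g\in H$ with
\begin{equation}\label{radford}
S^4(h)=ghg^{-1}\quad \mbox{for all } h\in H.
\end{equation}
A local Hopf algebra is unimodular, since its modular function is an
algebra map to $k$, and $\eps$ is the only such map.

\section{Graded Hopf algebras} \label{sectiongraded}

We state the first lemma for quasi-Hopf algebras, which will be needed
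in Section \ref{sectionproof}.

\begin{lemma} \label{unipotent}
Let $H$ be a finite dimensional local quasi-Hopf algebra, or a finite
dimensional connected Hopf algebra. Then $S^2$ is unipotent.
\end{lemma}
\begin{proof}
The second case follows from the first by duality. Let $H$ be local,
and let $J={\rm Ker}\,\eps$. There is $\alpha\in H$ with
$\eps(\alpha)\neq 0$ and $\sum S(h_1)\alpha h_2=\eps(h)\alpha$ for all
$h$; for a Hopf algebra $\alpha=1$. If $h\in J$, then
$\Delta(h)\in h\ot 1+1\ot h+J\ot J$, so $S(h)\alpha+\alpha h\in J^2$,
and hence $S(h)+h\in J^2$. The algebra automorphism $S^2$ therefore
acts trivially on $J/J^2$, and then on each $J^n/J^{n+1}$. As $J$ is
nilpotent, $S^2$ is unipotent.
\end{proof}

Let $H=\oplus_{n\geq 0}H_n$ be a finite dimensional graded Hopf
algebra. Denote $K=H_0$ and $H_{\geq 2}=\oplus_{n\geq 2}H_n$, let
$\pi:H\ra K$ be the projection, and let
$$V=\{ v\in H_1\; |\; (\id\ot \pi)\Delta(v)=v\ot 1\}.$$
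By the structure theorem for Hopf algebras with a projection
\cite{radford2}, the multiplication $V\ot K\ra H_1$ is bijective, and
$V$ is stable under the adjoint action $a\cdot v=\sum a_1vS(a_2)$ of
$K$. Thus
\begin{equation}\label{commutation}
av=\sum (a_1\cdot v)a_2\quad \mbox{for } a\in K,\; v\in V.
\end{equation}
Also $S^2(V)=V$, because $S^2$ is a graded Hopf algebra automorphism.
Since the positive parts of $H$ and $H^*$ are nilpotent ideals, $H$ is
local if $K$ is local, and $H$ is connected if $K$ is connected.

For a subspace $U$ of $V$, the space $UK+H_{\geq 2}$ is a right ideal
of $H$. We consider the right $H$-module
$$M_U=H/(UK+H_{\geq 2}).$$

\begin{proposition} \label{doubledual}
Assume that $K$ is connected. If $M_U\simeq M_U^{**}$, then
$S^2(U)\subseteq U$.
\end{proposition}
\begin{proof}
An isomorphism $M_U\ra M_U^{**}$ is a linear bijection
$\psi:M_U\ra M_U$ such that $\psi(mh)=\psi(m)S^2(h)$ for $m\in M_U$
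and $h\in H$. Write $\psi(\overline{1})=\overline{u}$, and let
$a\in K$ be the component of degree 0 of $u$. The image of $\psi$ is
$\overline{u}H$ and it contains $\overline{1}$, so $a\neq 0$.

Let $v\in U$ and $w=S^2(v)\in V$. From $\overline{1}v=0$ we get
$uw\in UK+H_{\geq 2}$, and taking components of degree 1 gives
$aw\in UK$. By (\ref{commutation}) and the bijectivity of
$V\ot K\ra H_1$, this means that
$$\sum (a_1\cdot w)\ot a_2\in U\ot K.$$
Therefore $C\cdot w\subseteq U$, where
$C=\{ \sum a_1f(a_2)\; |\; f\in K^*\}$ is the right coideal generated
by $a$. As $C\neq 0$ and $K$ is connected, $C$ contains an element
$c\neq 0$ with $\Delta(c)=c\ot 1$, and such a $c$ equals $\eps(c)1$.
Thus $1\in C$, and $w=1\cdot w\in U$.
\end{proof}

{\bf Proof of Theorem B:} Clearly (1) implies (2), and (2) implies
(3). Assume (3). By Proposition \ref{doubledual} every line in $V$ is
stable under $S^2$. Since $H$ is connected, $S^2$ is unipotent by
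Lemma \ref{unipotent}, so it is the identity on $V$. It is the
identity on $K$ by hypothesis, and $K$ and $V$ generate $H$. This
proves (1). The last assertion follows from the criterion of
\cite{os} recalled in the introduction.

\section{A local Hopf algebra in characteristic two}
\label{sectionconstruction}

In this section ${\rm char}\, k=2$. By Theorem B it is enough to find
a finite dimensional biproduct which is not involutory, over a
commutative Hopf algebra which is both local and connected. We will
repeatedly use the identities
\begin{equation}\label{squares}
\Big(\sum_i a_i\Big)^2=\sum_i a_i^2+\sum_{i<j}[a_i,a_j],\qquad
[a^2,b]=[a,[a,b]].
\end{equation}

Let $K=k[s,t]/(s^4,t^4)$. It is a commutative and cocommutative Hopf
algebra, with $\eps(s)=\eps(t)=0$ and
$$\Delta(t)=t\ot 1+1\ot t,\qquad \Delta(s)=s\ot 1+t\ot t+1\ot s,$$
$$S(t)=t,\qquad S(s)=s+t^2.$$
Clearly $K$ is local. Giving $t$ weight 1 and $s$ weight 2 makes $K$ a
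graded Hopf algebra whose component of weight 0 is $k$, so $K$ is also
connected.

Let $V$ be a vector space with basis $x,y,z$, and let $N$ be the
endomorphism given by $Nx=y$, $Ny=z$, $Nz=0$. Define
$$t\cdot v=Nv,\qquad s\cdot v=0,\qquad
\delta(v)=1\ot v+t\ot Nv+s\ot N^2v.$$
As $N^3=0$, the first two formulas give a left $K$-action. The third
gives a left $K$-coaction, because the elements $e_0=1$, $e_1=t$,
$e_2=s$ satisfy $\Delta(e_n)=\sum_{i+j=n}e_i\ot e_j$. Over a
commutative and cocommutative Hopf algebra the Yetter-Drinfeld
condition says that the action and the coaction commute. This holds
here, since both are built from powers of $N$. Hence $V$ is a
Yetter-Drinfeld module over $K$, with braiding
$$c(v\ot w)=w\ot v+Nw\ot Nv.$$

The tensor algebra $T(V)$ is a graded Hopf algebra in the category of
Yetter-Drinfeld modules, with $V$ primitive. Its primitive elements of
degree 2 form the kernel $P$ of $\id+c$, and $P$ is a Yetter-Drinfeld
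submodule since $\id+c$ is a morphism in the category. Therefore
$B=T(V)/(P)$ is again a graded Hopf algebra in this category.

\begin{lemma} \label{quadratic}
The algebra $B$ has generators $x,y,z$ and defining relations
$$z^2=0,\qquad [x,z]=[y,z]=0,\qquad [x,y]=yz.$$
The monomials $x^ay^bz^e$, with $a,b\geq 0$ and $e\in\{0,1\}$, form a
basis of $B$.
\end{lemma}
\begin{proof}
We omit the tensor signs. The map $\id+c$ takes
$$xx\mapsto yy,\quad yy\mapsto zz,\quad zz\mapsto 0,\quad
xy\mapsto xy+yx+zy,\quad yx\mapsto xy+yx+yz,$$
it takes both $xz$ and $zx$ to $xz+zx$, and both $yz$ and $zy$ to
$yz+zy$. Its rank is 5, and its kernel has the basis $zz$, $xz+zx$,
$yz+zy$, $xy+yx+yz$. This gives the relations. They present $B$ as the
Ore extension in $x$ of $k[y,z]/(z^2)$, with respect to the derivation
$y\mapsto yz$, $z\mapsto 0$, and the basis follows.
\end{proof}

Let $A=B\# K$ be the biproduct. It is an ordinary Hopf algebra, graded
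with $K$ in degree 0 and $V$ in degree 1. Besides the relations of $K$
and $B$ it satisfies (\ref{commutation}), that is,
\begin{equation}\label{relations}
\begin{array}{lll}
{[t,x]}=y,\qquad &[t,y]=z,\qquad &[t,z]=0,\\
{[s,x]}=yt,&[s,y]=zt,&[s,z]=0.
\end{array}
\end{equation}
The comultiplication is given on $V$ by $\Delta(v)=v\ot 1+\delta(v)$,
so
\begin{equation}\label{coproduct}
\begin{array}{rcl}
\Delta(z)&=&z\ot 1+1\ot z,\\
\Delta(y)&=&y\ot 1+1\ot y+t\ot z,\\
\Delta(x)&=&x\ot 1+1\ot x+t\ot y+s\ot z.
\end{array}
\end{equation}
The next lemma allows us to pass to a finite dimensional quotient.

\begin{lemma} \label{powers}
The elements $z$, $y^2$ and $x^4$ are central in $A$, and
$$\Delta(y^4)=y^4\ot 1+1\ot y^4,\qquad
\Delta(x^8)=x^8\ot 1+1\ot x^8+y^4\ot y^4.$$
\end{lemma}
\begin{proof}
The relations show that $z$ is central. By (\ref{squares}),
$$[y^2,t]=[y,z]=0,\quad [y^2,s]=[y,zt]=z^2=0,\quad
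[y^2,x]=[y,yz]=0,$$
so $y^2$ is central. In the same way
$$[x^2,y]=yz^2=0,\qquad [x^2,t]=yz,\qquad [x^2,s]=[x,yt]=yzt+y^2.$$
Then $[x^4,t]=[x^2,yz]=0$ and $[x^4,s]=yz[x^2,t]=y^2z^2=0$, so $x^4$
is central too. We also record that $[t^2,y]=[t,z]=0$ and
$[t^2,x^2]=[t,yz]=0$.

Squaring the last two formulas of (\ref{coproduct}) gives
\bea
\Delta(y^2)&=&y^2\ot 1+1\ot y^2+z\ot z,\\
\Delta(x^2)&=&x^2\ot 1+1\ot x^2+t^2\ot y^2+y\ot y+yt\ot z+t\ot yz.
\eea
The first formula shows that $y^4$ is primitive. We now square the
second one. Since $t^4=0$ and $z^2=0$, the squares of its six terms
add up to $x^4\ot 1+1\ot x^4+y^2\ot y^2$. The right tensor factors of
these terms commute with each other, and $t^2$ commutes with all the
left factors. The commutator of the last two terms is zero as $z^2=0$.
Thus the only non-zero commutators are
$$[x^2\ot 1,\,yt\ot z]=y^2z\ot z,\qquad
[x^2\ot 1,\,t\ot yz]=yz\ot yz,$$
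$$[y\ot y,\,yt\ot z]=yz\ot yz,\qquad
[y\ot y,\,t\ot yz]=z\ot y^2z.$$
Two of them cancel, and we obtain
$$\Delta(x^4)=x^4\ot 1+1\ot x^4+y^2\ot y^2+y^2z\ot z+z\ot y^2z.$$
All the terms here are central. Squaring once more and using $z^2=0$
gives the formula for $\Delta(x^8)$.
\end{proof}

It follows that $S(y^4)=y^4$ and $S(x^8)=x^8+y^8$. Hence $x^8$ and
$y^4$ generate a graded Hopf ideal of $A$, and we define
$$\mathcal{H}=A/(x^8,y^4).$$

\begin{theorem} \label{example}
The Hopf algebra $\mathcal{H}$ has the following properties.\\
(1) It has dimension $2^{10}$, and it is local, connected and
unimodular.\\
(2) $S^2(x)=x+z$, and $S^2$ fixes $s,t,y,z$. Thus $S$ has order 4.\\
(3) It has a module of dimension 32 which is not isomorphic to its
double dual.\\
(4) It is not a symmetric algebra.
\end{theorem}
\begin{proof}
(1) Since $x^8$ and $y^4$ are central, Lemma \ref{quadratic} shows
that $\mathcal{H}$ has the basis
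$$x^ay^bz^es^it^j,\qquad 0\leq a\leq 7,\quad 0\leq e\leq 1,\quad
0\leq b,i,j\leq 3.$$
Thus ${\rm dim}\,\mathcal{H}=8\cdot 2\cdot 4^3=2^{10}$. Moreover,
$\mathcal{H}$ is graded with $\mathcal{H}_0=K$, so it is local and
connected. Being local, it is unimodular.

(2) From (\ref{coproduct}) we get
$$S(z)=z,\qquad S(y)=y+tz,\qquad S(x)=x+ty+(s+t^2)z.$$
Then $S^2(y)=y+tz+zt=y$, and
\bea
S^2(x)&=&S(x)+S(y)t+zs\\
&=&x+ty+(s+t^2)z+yt+t^2z+sz\\
&=&x+[t,y]\\
&=&x+z.
\eea
Also $S^2$ is the identity on the commutative Hopf algebra $K$.

(3) We have $\mathcal{H}_1=VK$, and by (\ref{coproduct}) our space $V$
is the one so denoted in Section \ref{sectiongraded}. Let
$U=kx+ky$. Then $S^2(U)\not\subseteq U$, so
$M_U\not\simeq M_U^{**}$ by Proposition \ref{doubledual}. The
dimension of $M_U$ is $2\,{\rm dim}\,K=32$.

(4) This follows from Theorem B, but there is also a direct argument.
For $m\in K$, let $m'$ and $m''$ be the right tensor factors of $t$
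and of $t^2$ in $\Delta(m)$, when the left factors are expanded in the
basis $s^it^j$. By (\ref{commutation}) we have $[x,m]=ym'+zm''$. Since
$[x,y^3]=y^3z$ and $y^4=0$, we obtain
$$[x,\,x^7y^3m]=x^7y^3z\,(m+m'').$$
The map $m\mapsto m''$ lowers the weight by 2, so it is nilpotent, and
$m\mapsto m+m''$ is a bijection of $K$. Thus every element of
$x^7y^3zK$ is a commutator. But $x^7y^3zK$ is the homogeneous
component of highest degree of $\mathcal{H}$, so it is a non-zero
ideal. Every linear form vanishing on commutators vanishes on this
ideal, and $\mathcal{H}$ is not symmetric.
\end{proof}

\begin{remark}
{\rm By \cite[Theorem A]{dnn3} and (\ref{radford}), the class of the
bimodule $H^*$ in the Picard group of a finite dimensional local Hopf
algebra $H$ has order at most 2. Theorem \ref{example} shows that the
order 2 does occur.}
\end{remark}

\section{Proof of Theorem A} \label{sectionproof}

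We first treat Hopf algebras in characteristic different from 2.

\begin{proposition} \label{oddhopf}
Let ${\rm char}\, k\neq 2$, and let $H$ be a finite dimensional Hopf
algebra over $k$.\\
(1) If $H$ is local, then $S^2$ is the conjugation by a grouplike
element.\\
(2) If $H$ is connected and unimodular, then $S^2=\id$.
\end{proposition}
\begin{proof}
Assume that ${\rm char}\, k=0$. A connected Hopf algebra other than
$k$ has a non-zero primitive element, and the powers of such an
element are linearly independent. So $H=k$ in (2), and by duality also
in (1).

Let ${\rm char}\, k=p>2$. In both cases $H$ is unimodular, so
(\ref{radford}) holds. By Lemma \ref{unipotent} the order $n$ of $S^2$
is a power of $p$, so it is odd. Hence $S^2=(S^4)^{(n+1)/2}$ is the
conjugation by $g^{(n+1)/2}$. If $H$ is connected, then $g=1$.
\end{proof}

The same argument works without a fiber functor.

\begin{proposition} \label{oddcategory}
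Let $\mathcal{C}$ be a finite tensor category over an algebraically
closed field of characteristic different from 2, and assume that the
unit is its only simple object. Then $\mathcal{C}$ is pivotal.
\end{proposition}
\begin{proof}
In characteristic 0 the unit has no self-extensions
\cite[Theorem 4.4.1]{egno}, so $\mathcal{C}$ is the category of vector
spaces. Let the characteristic be $p>2$, and let $\Phi$ be the tensor
autoequivalence $X\mapsto X^{**}$. By the categorical form of
Radford's formula \cite[Theorem 7.19.1]{egno}, the tensor functor
$\Phi^2$ is isomorphic to the conjugation by an invertible object.
Invertible objects are simple, so $\Phi^2\simeq \id$. It remains to
show that some odd power of $\Phi$ is isomorphic to $\id$ as a tensor
functor.

By \cite[Theorem 6.2]{eg} we may assume that $\mathcal{C}$ is the
category of finite dimensional modules over a finite dimensional local
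quasi-Hopf algebra $Q$. Then $\Phi$ twists the action by $S^2$. Its
tensor structure is natural in both variables, so it is given by the
action of an invertible element $F\in Q\ot Q$. Multiplying $F$ by a
scalar does not change the isomorphism class of the tensor functor, so
we may assume that $(\eps\ot\eps)(F)=1$.

By Lemma \ref{unipotent}, $S^{2n}=\id$ for a power $n$ of $p$. Then
$\Phi^n$ is the identity functor, with tensor structure given by an
element $F'$ which is a product of the elements
$(S^{2i}\ot S^{2i})(F)$, $0\leq i<n$. Thus $F'-1$ lies in the kernel
of $\eps\ot\eps$, which is nilpotent, and $(F')^l=1$ for a power $l$
of $p$. The tensor structure of $\Phi^{nl}$ is given by $(F')^l$, so
$\Phi^{nl}\simeq \id$. Since $nl$ is odd, we are done.
\end{proof}

Now we can prove Theorem A. Let ${\rm char}\, k\neq 2$. By Proposition
\ref{oddhopf}, the Hopf algebras in (2), (3) and (4) are unimodular
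with $S^2$ inner. So they are symmetric by \cite{os}, and their finite
dimensional modules are isomorphic to their double duals. Assertion
(5) is Proposition \ref{oddcategory}.

Let ${\rm char}\, k=2$. Theorem \ref{example} shows that (2), (3) and
(4) fail for $\mathcal{H}$. Applied over $\overline{k}$, it gives a
finite tensor category with one simple object which contains an object
$M$ with $M\not\simeq M^{**}$. This category is not pivotal, so (5)
fails as well, and the proof is complete.

\section{The Drinfeld double and a crossed product}
\label{sectiondouble}

In this section $k$ is algebraically closed of characteristic 2. We
show that the defect of $\mathcal{H}$ cannot be removed by a Morita
equivalence of tensor categories.

\begin{corollary} \label{double}
(1) The Drinfeld double $D(\mathcal{H})$ is not pivotal. In particular
it has no ribbon element.\\
(2) The category of finite dimensional $\mathcal{H}$-modules is not
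Morita equivalent to any pivotal finite tensor category.
\end{corollary}
\begin{proof}
As a coalgebra, $D(\mathcal{H})$ is the tensor product of
$\mathcal{H}$ and $(\mathcal{H}^*)^{\rm cop}$. Its dual algebra is
then the tensor product of the local algebras $\mathcal{H}^*$ and
$\mathcal{H}^{\rm op}$, so it is local. Hence 1 is the only grouplike
element of $D(\mathcal{H})$, and a pivotal structure would force
$S^2=\id$. This fails on the Hopf subalgebra $\mathcal{H}$, which
proves (1).

The center of a pivotal finite tensor category is pivotal, and Morita
equivalent finite tensor categories have equivalent centers
\cite[Sections 7.13 and 7.16]{egno}. The center of the category in (2)
is the category of $D(\mathcal{H})$-modules, so (2) follows from (1).
\end{proof}

Twisting the multiplication or the comultiplication of a Hopf algebra
by a cocycle does not change the Morita class of its module category.
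So no sequence of such twists produces $\mathcal{H}$ from a
commutative or cocommutative Hopf algebra.

Finally, symmetry of a crossed product does not imply graded symmetry,
as was shown for strongly graded algebras in \cite{dnn3}. Our
construction shows that this implication fails even for local Hopf
algebras.

\begin{example}
{\rm Let the generator $\sigma$ of the group $C_2$ act on
$\mathcal{H}$ as the Hopf algebra automorphism $S^2$, which has order
2. The skew group algebra $L=\mathcal{H}*C_2$ is a Hopf algebra in
which $\sigma$ is grouplike. The radical of $\mathcal{H}$ generates a
nilpotent ideal of $L$ with quotient $kC_2$, so $L$ is local. The
square of its antipode is the conjugation by $\sigma$, so $L$ is
symmetric. On the other hand, $L$ is a $C_2$-graded crossed product
whose component of trivial degree is $\mathcal{H}$. This component is
not symmetric, so $L$ is not graded symmetric by
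\cite[Proposition 2.2]{dnn}. We also see that symmetry does not pass
from a local Hopf algebra to its Hopf subalgebras.}
\end{example}

\end{document}
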